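\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\dist}{\textnormal{dist}}

\title{Woods's covering conjecture in dimensions up to twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the covering radius of a lattice in terms of a basis reduced in the sense of Korkine and Zolotareff. The bounds imply Woods's conjecture in every dimension $n \le 12$. The cases $n=11$ and $n=12$ are new.
\end{abstract}
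\maketitle

\section{Introduction}

Let $L$ be a lattice in the Euclidean space $\br^n$, and let $\det L$ be the determinant of a Gram matrix of $L$. The lattice is called {\it well--rounded} if its shortest nonzero vectors span $\br^n$. The closed balls of radius $r$ centered at the points of $L$ cover the space exactly when $r$ is at least
$$
\mu(L) = \max_{z \in \br^n} \min_{c \in L} |z-c|,
$$
the {\it covering radius} of $L$.

A conjecture of Woods asserts that a well--rounded lattice of determinant $1$ satisfies
$$
\mu(L) \le \mu(\bz^n) = \frac{\sqrt n}{2}.
$$
In its stronger form, which is the one considered here, it asserts this for every lattice of determinant $1$ having a Korkine--Zolotareff basis whose first Gram--Schmidt vector is a longest one. By the work of McMullen~\cite{mcmullen}, its truth up to a given dimension implies Minkowski's conjecture on products of inhomogeneous linear forms up to that dimension.

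The conjecture is classical for $n \le 3$. It was proved by Woods for $n=4,5,6$ in~\cite{woods4, woods5, woods6}, by Hans-Gill, Raka and Sehmi for $n=7,8$ in~\cite{hrs7, hrs8}, and by Kathuria and Raka for $n=9,10$ in~\cite{kr9, kr10}. The proofs grow quickly with $n$. The full argument for $n=9$ takes 132 pages, and the one for $n=10$ distinguishes 512 cases and uses numerical global optimization in ten variables. In the other direction, Regev, Shapira and Weiss~\cite{rsw} disproved the conjecture for $n \ge 30$, and Chen and Xu~\cite{chen-xu} for $n \ge 24$. The dimensions from $11$ to $23$ were left open; see the recent survey~\cite{survey}. We settle the first two of them, by an argument which also covers all the smaller dimensions.

\begin{thm}
Woods's conjecture holds for $n \le 12$. In particular, a well--rounded lattice $L$ of rank $n \le 12$ and determinant $1$ satisfies
$$
\mu(L) \le \frac{\sqrt n}{2},
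$$
with equality only if $L$ is isometric to $\bz^n$.
\end{thm}

\bigskip
Here is the idea of the proof. If $a_1, \dots, a_n$ are the squared lengths of the Gram--Schmidt vectors, then $4\mu(L)^2 \le \sum a_i$, whereas the conjectured bound is $n (\prod a_i)^{1/n}$. One therefore has to save the difference between an arithmetic and a geometric mean. The earlier proofs cut the lattice into blocks, estimate each block separately, and choose the cuts case by case. We carry the saving from one coordinate to the next, by averaging the distances to two adjacent layers of the lattice. This saves at least $\frac54 (a_1 - \min a_i)$, which is nearly enough for $n=12$. When little more is saved, the beginning of the sequence $(a_i)$ is almost determined, and a lemma of Woods in rank six finishes the proof.

\bigskip
Notation is fixed in \S 2 and the results are stated in \S 3. The classical facts that we need are collected in \S 4. In \S 5 we prove the bound obtained from two layers, and in \S 6 we study the sequence $(a_i)$. The main results are deduced in \S 7; the only step there that calls for a calculator is the evaluation of an elementary function at ten points. The dimensions from $13$ to $23$, which remain open, are discussed in \S 8.

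\section{Notation and a definition}

For a real number $y$ we write $y^+ = \max(y,0)$, and $\|y\|$ is the distance from $y$ to $\bz$. To a lattice $L$ with basis $b_1, \dots, b_n$ we attach:
\begin{align*}
 b_i^* &- \textnormal{ the component of $b_i$ orthogonal to } b_1, \dots, b_{i-1},\\
 a_i &- \textnormal{ the number $|b_i^*|^2$, called the $i$-th coefficient of } L,\\
 L_{[i,j]} &- \textnormal{ the projection of $\bz b_i + \dots + \bz b_j$ orthogonally to } b_1, \dots, b_{i-1},\\
 R(L) &- \textnormal{ the number } 4\mu(L)^2,\\
 G(L) &- \textnormal{ the gain } a_1 + \dots + a_n - R(L).
\end{align*}
Covering radii are always taken in the span of the lattice. We have $\det L = a_1 \cdots a_n$.

\begin{definition}
The lattice $L$, with its given basis, is {\it reduced} if for every $i$ the vector $b_i^*$ is a shortest nonzero vector of $L_{[i,n]}$. It is {\it normalized} if it is reduced, $a_1=1$, and $a_i \le 1$ for all $i$.
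\end{definition}

Every lattice has a reduced basis. If $L$ is reduced, then so is $L_{[i,j]}$, and its coefficients are $a_i, \dots, a_j$. A reduced well--rounded lattice has a shortest vector outside the span of $b_1, \dots, b_{i-1}$, so that $a_i \le a_1$. Hence it becomes normalized after scaling.

\section{Covering radii -- statement of the main results}

For a reduced lattice we set
\begin{equation}\label{E:rec}
 s_i = \sqrt{\Big(1 - \frac{a_{i+1}}{a_i}\Big)^+}, \qquad v_1 = 0, \qquad v_{i+1} = \frac{(s_i - v_i)^+}{1+s_i} \qquad (1 \le i < n).
\end{equation}
The two theorems below hold in every rank. Their proofs are completed in \S 7.

\begin{theorem}\label{T:layers}
If $L$ is reduced, then
\[
 R(L) \le \sum_{i=1}^n a_i (1-v_i)^2 \le \sum_{i=1}^n a_i - \frac54 (a_1 - a_n).
\]
\end{theorem}

Both inequalities are equalities for the root lattice $A_3$, whose coefficients are proportional to $1, \frac34, \frac23$. A sharp bound of this kind in rank two is given in \cite{view}, Proposition 3.4.

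\begin{theorem}\label{T:main}
If $L$ is normalized of rank $n$, and if $0 < N \le 12$, then
\[
 R(L) \le n - N + N (\det L)^{1/N}.
\]
Equality holds only if $L$ is isometric to $\bz^n$.
\end{theorem}

Taking $N=n$ and rescaling, we obtain Woods's conjecture.

\begin{corollary}\label{C:woods}
Let $L$ be a reduced lattice of rank $n \le 12$ and determinant $1$ such that $a_i \le a_1$ for all $i$. Then $\mu(L) \le \sqrt n/2$, with equality only if $L$ is isometric to $\bz^n$.
\end{corollary}

By McMullen's reduction~\cite{mcmullen}, it follows that for $n \le 12$, for $n$ real linear forms $F_i$ in $n$ variables with determinant $\Delta \neq 0$, and for any real $c_i$, there is $z \in \bz^n$ with $\prod |F_i(z)+c_i| \le 2^{-n} |\Delta|$. In particular, a totally real number field of degree $n \le 12$ and discriminant $D$ has Euclidean minimum at most $2^{-n}\sqrt D$.

\section{Reduced lattices}

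We use three classical results. The first is due to Korkine and Zolotareff~\cite{kz}, and the other two to Woods~\cite{woods4}; see also \cite{kr10}, \S 2.

\begin{lemma}\label{L:kz}
The coefficients of a reduced lattice satisfy
\begin{equation}\label{E:kz}
 a_{i+1} \ge \tfrac34 a_i \quad \textnormal{ and } \quad a_{i+2} \ge \tfrac23 a_i.
\end{equation}
\end{lemma}

It follows that $0 \le s_i \le \frac12$ and $0 \le v_i \le \frac13$.

\begin{lemma}\label{L:cut}
For $1 \le i < n$ we have $R(L) \le R(L_{[1,i]}) + R(L_{[i+1,n]})$. Equivalently,
\[
 G(L) \ge G(L_{[1,i]}) + G(L_{[i+1,n]}).
\]
\end{lemma}

The gain is zero in rank one, so it is never negative.

\begin{lemma}\label{L:six}
Let $M$ be a lattice of rank $6$ whose shortest nonzero vectors have squared length $x$, and write $\det M = \Delta x^6$. If $\Delta < \frac1{16}$, then
\[
 R(M) \le x \Big( 4 - \frac{1}{16 \Delta} \Big).
\]
\end{lemma}

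This is the rank six case of \cite{kr10}, Lemma 1, combined with Blichfeldt's value $\frac18$ for the critical determinant of the unit ball of $\br^7$, cf.~\cite{blichfeldt}.

\medskip
The coefficients of a reduced lattice need not decrease. The next lemma lets us put them in order.

\begin{lemma}\label{L:sort}
Suppose that $L$ is reduced and that $a_n = \min a_i$. Then the decreasing rearrangement $r_1 \ge \dots \ge r_n$ of $a_1, \dots, a_n$ also satisfies~(\ref{E:kz}).
\end{lemma}

\noindent
{\it Proof.}
Let $k<n$, and choose a set $J \subset \{1, \dots, n-1\}$ of $k$ indices carrying the values $r_1, \dots, r_k$. Let $i = \max J$. Since $i+1 \notin J$, we have $r_{k+1} \ge a_{i+1} \ge \frac34 r_k$. Now let $k+2 \le n$. If $i+2 \le n$, then $r_{k+2} \ge \min(a_{i+1}, a_{i+2}) \ge \frac23 r_k$. If $i+1 = n$, then $r_{k+2} \ge a_n \ge \frac34 r_k$. \qed

\section{Rounding to two layers}

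In this section $L$ is any reduced lattice.

\begin{proposition}\label{P:layers}
We have $R(L) \le \sum_{i=1}^n a_i(1-v_i)^2$.
\end{proposition}

\noindent
{\it Proof.}
Let $V_i$ be the span of $b_1, \dots, b_i$, and put $T_i = \sum_{k \le i} a_k (1-v_k)^2$. For a point $z = z' + y b_i^*$ of $V_i$, where $z' \in V_{i-1}$, set
\[
 f_i(z) = 4\, \dist(z, L_{[1,i]})^2, \qquad t_i(z) = 2 \, \|y - \tfrac12\| \in [0,1].
\]
We show by induction on $i$ that
\begin{equation}\label{E:ind}
 f_i(z) \le T_{i-1} + a_i \big(1 - \max(t_i(z), v_i)\big)^2.
\end{equation}
This implies $f_i \le T_i$, and hence the proposition. For $i=1$ it is an equality.

Assume (\ref{E:ind}) for some $i<n$. Write $s=s_i$, $v=v_i$, $w=v_{i+1}$ and $b_{i+1} = c + b_{i+1}^*$ with $c \in V_i$. We claim that for every $z \in V_i$
\begin{equation}\label{E:pair}
 \tfrac12 \big( f_i(z) + f_i(z-c) \big) \le T_i - 2 a_{i+1} w.
\end{equation}
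This is clear if $w=0$, so let $s>v$. Let $\nu$ be the coordinate of $c$ along $b_i^*$. Since $L$ is reduced, we have $a_i \|\nu\|^2 + a_{i+1} \ge a_i$, that is $\|\nu\| \ge s$. The triangle inequality in $\br/\bz$ then gives $t_i(z) + t_i(z-c) \ge 2s$. Thus the two numbers
\[
 1 - \max(t_i(z), v) \quad \textnormal{ and } \quad 1 - \max(t_i(z-c), v)
\]
lie in $[0,1-v]$, and their sum is at most $2-2s$. The sum of their squares is therefore at most
\[
 (1-v)^2 + (1-2s+v)^2 = 2(1-v)^2 - 4(1-s)(s-v).
\]
As $a_i(1-s)(s-v) = a_i(1-s^2) w = a_{i+1} w$, the claim follows from (\ref{E:ind}).

Now consider a point $z + y b_{i+1}^*$ with $z \in V_i$. After a translation by a multiple of $b_{i+1}$ we may assume that $0 \le y \le 1$. The value of $t_{i+1}$ at this point is $t = |1-2y|$. The layers $L_{[1,i]}$ and $L_{[1,i]} + b_{i+1}$ give
\begin{equation}\label{E:two}
 f_{i+1}(z + y b_{i+1}^*) \le \min \big( f_i(z) + 4a_{i+1} y^2, \ f_i(z-c) + 4a_{i+1}(1-y)^2 \big).
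\end{equation}
Using the nearer layer, we bound this by $T_i + a_{i+1}(1-t)^2$, which is what we need if $t \ge w$. If $t < w$, we bound the minimum by the mean. By (\ref{E:pair}), the mean is at most
\[
 T_i + a_{i+1}(1 + t^2 - 2w) \le T_i + a_{i+1}(1-w)^2.
\]
This completes the induction. \qed

\bigskip
Set $\gamma_i = a_i v_i (2-v_i)$. Applied to $L_{[1,k]}$, the proposition reads
\begin{equation}\label{E:gain}
 G(L_{[1,k]}) \ge \gamma_1 + \dots + \gamma_k.
\end{equation}
To compare the gain with the decrease of the coefficients, we introduce
\[
 S_i = \sum_{k=i+1}^n \gamma_k - \frac54 (a_i - a_n).
\]
From now on $w$ stands for $(s-v)^+/(1+s)$. If $s=s_i$ and $v=v_i$, then $w=v_{i+1}$, and we have $a_{i+1} w = a_i (1-s^2) w$ and $a_i - a_{i+1} \le a_i s^2$, whether or not $a_{i+1} \le a_i$. Hence
\begin{equation}\label{E:step}
 S_i \ge S_{i+1} + a_i \big( (1-s^2) w (2-w) - \tfrac54 s^2 \big).
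\end{equation}
Note also that a function of $v$ of the form
\begin{equation}\label{E:ends}
 \alpha v + (1-s^2)\, w (\beta - \beta' w) \qquad (\alpha, \beta' \ge 0)
\end{equation}
is concave on $[0,s]$ and nondecreasing for $v \ge s$. Its minimum on $v \ge 0$ is thus attained at $v=0$ or at $v=s$. Finally, we put
\[
 K(s,v) = (1-s^2)\, w (\tfrac32 - w) - \tfrac54 s^2.
\]
The function $K(s,0) = \frac{2s}{1+s} - \frac s2 - \frac74 s^2$ is concave. It vanishes at $s=0$, and exceeds $0.09$ at $s=\frac3{40}$ and at $s=\frac25$.

\begin{lemma}\label{L:S}
For every $i \le n$ we have
\begin{equation}\label{E:S}
 S_i \ge -\tfrac12 a_i v_i.
\end{equation}
Moreover, if $i<n$, $s=s_i$ and $v=v_i$, then
\begin{enumerate}
 \item $S_i \ge a_i K(s,v)$;
 \item $S_i \ge a_i \big( (\frac14 - s^2)(1-3v) - \frac12 v \big)$, provided that $s > \frac25$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.}
We argue by descending induction, starting from $S_n=0$. Let $i<n$. Part (1) follows from (\ref{E:step}) and from (\ref{E:S}) at $i+1$. If $s \le \frac25$, then $K(s,v) + \frac12 v$ is nonnegative at $v=0$ and at $v=s$, so (\ref{E:S}) holds at $i$. If $s>\frac25$, then (\ref{E:S}) is a consequence of (2), which we now prove.

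Put $\rho = 1-s^2$ and $\delta = \rho - \frac34 = \frac14 - s^2$, so that $0 \le \delta < 0.09$. We first show that
\begin{equation}\label{E:next}
 S_{i+1} \ge - a_i \big( \tfrac54 \rho w^2 + 0.396\, \delta \big).
\end{equation}
This is trivial if $i+1=n$. Otherwise $S_{i+1} \ge a_i \rho K(s',w)$, where $s'=s_{i+1}$. If $s' \le w$, then $K(s',w) \ge -\frac54 w^2$. If $z = s'-w$ is positive, then
\[
 K(s',w) + \tfrac54 w^2 = \Big( \frac32 - 4s' \Big) z + \Big( \frac54 - \frac{1-s'}{1+s'} \Big) z^2,
\]
which is nonnegative for $s' \le \frac38$. For $s' > \frac38$ the coefficient of $z^2$ is at least $\frac{35}{44}$, so the right hand side is at least $-\frac{176}{35}(s'-\frac38)^2$. By (\ref{E:kz}) we have $s'^2 \le 1 - \frac{2}{3\rho}$, whence
\[
 0 < s' - \frac38 \le \frac43 \Big( s'^2 - \frac{9}{64} \Big) \le \frac{55}{48 \rho} \Big( \rho - \frac{128}{165} \Big).
\]
Thus $\frac{128}{165} < \rho < 0.84$, and
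\[
 \frac{176}{35}\, \rho \Big( s' - \frac38 \Big)^2 \le 8.52 \Big( \rho - \frac{128}{165} \Big)^2 \le 0.396 \Big( \rho - \frac34 \Big).
\]
The last inequality holds at both ends of the range of $\rho$, and so throughout by convexity. This proves (\ref{E:next}).

By (\ref{E:step}) and (\ref{E:next}), we have $S_i \ge a_i (Q(v) - 0.396\,\delta)$, where
\[
 Q(v) = \rho w (2 - \tfrac94 w) - \tfrac54 s^2.
\]
The function $Q$ is concave on $[0,\frac13]$, and for $\frac25 \le s \le \frac12$ we have
\[
 Q(0) = \frac{2s(4+s)}{(1+s)(1+2s)}\, \delta \ge 1.396\, \delta, \qquad
 Q(\tfrac13) + \frac16 = \frac{6s^2+29s-9}{3(1+s)(1+2s)}\, \delta \ge 0.4\, \delta.
\]
Hence $Q(v) - 0.396\,\delta \ge \delta(1-3v) - \frac12 v$ on $[0,\frac13]$, and (2) follows. \qed

\bigskip
Since $v_1=0$, we get $S_1 \ge 0$. Applying this and (\ref{E:gain}) to the lattice $L_{[i,k]}$, we obtain

\begin{corollary}\label{C:drop}
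For $i \le k$ we have $G(L_{[i,k]}) \ge \frac54 (a_i - a_k)$.
\end{corollary}

\section{The sequence of coefficients}

For $0<a<1$ we set
\[
 \ell = -\log a, \qquad \tau = \frac{1-a}{\ell}, \qquad g(t) = 1 - t + \tau \log t.
\]
The function $g$ is concave and vanishes at $a$ and at $1$, so it is nonnegative on $[a,1]$. Its maximum on $t>0$ and its logarithmic integral are
\[
 m = g(\tau) = 1 - \tau + \tau \log \tau, \qquad I = \int_a^1 g(t) \frac{dt}{t} = \frac{(1+a)\ell}{2} - (1-a).
\]
We shall see in \S 7 that Theorem~(\ref{T:main}) follows from the inequality $G(L) + \sum g(a_i) > 12m$, where $a = \min a_i$. Here we estimate its left hand side.

Throughout this section $L$ is normalized and $a = a_n = \min a_i < 1$. Let $1 = r_1 \ge \dots \ge r_n = a$ be the decreasing rearrangement of the coefficients, and put
\[
 H = \log \frac32 = 0.40546\ldots, \qquad e_k = \log \frac{3 r_{k+1}}{2 r_{k-1}} \quad (1<k<n),
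\]
\[
 \sigma = G(L) - \frac54(1-a), \qquad C = \frac1H \sum_{k=2}^{n-1} g(r_k)\, e_k.
\]
By Lemma~(\ref{L:sort}) and Corollary~(\ref{C:drop}), the numbers $e_k$, $\sigma$ and $C$ are nonnegative.

\begin{lemma}\label{L:trap}
We have
\[
 G(L) + \sum_{i=1}^n g(a_i) \ge 1.216\,(1-a) + \frac{2I}{H} + \sigma + C.
\]
\end{lemma}

\noindent
{\it Proof.}
Let $h_k = \log(r_k/r_{k+1})$, so that $0 \le h_k \le \log\frac43$. If $h_k>0$, direct integration gives
\[
 \int_{r_{k+1}}^{r_k} g(t)\frac{dt}{t} = h_k\, \frac{g(r_k)+g(r_{k+1})}{2} + (r_k - r_{k+1}) \Big( \frac{h_k}{2} \coth \frac{h_k}{2} - 1 \Big).
\]
The last factor increases with $h_k$, so it is at most $\frac72 \log\frac43 - 1 < 0.017 H$. We add these relations, using $g(r_1)=g(r_n)=0$ and $h_{k-1}+h_k = H - e_k$. This yields
\[
 \frac{2I}{H} \le \sum_{k=1}^n g(r_k) - C + 0.034\,(1-a),
\]
and the lemma follows from the definition of $\sigma$. \qed

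\bigskip
The rest of the section shows that $\sigma$ and $C$ cannot both be small.

\begin{proposition}\label{P:extra}
If $\ell \ge 1.2$, then
\[
 \sigma + C \ge \min(0.09, \ 0.215 - 0.262\,\tau).
\]
\end{proposition}

We begin by describing the coefficients when $\sigma$ is small.

\begin{lemma}\label{L:start}
Suppose that $\ell \ge 1.2$ and $\sigma < 0.09$. Then there is an index $j \le n-6$ such that, with $x=a_j$,
\begin{enumerate}
 \item $a_i > 0.9775$ for $i \le j$, and $a_{j-1} - x \le \frac{9}{1600}$ if $j>1$;
 \item $a_{j+1} \le (\frac34 + \sigma)\, x$;
 \item $a_k \le (\frac23 + 0.85\,\sigma)\, x$ for $k \ge j+2$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.}
Let $j$ be the first index with $s_j > \frac3{40}$, or $j=n$ if there is none. Put $D = \sum_{i<j} a_i s_i^2$, so that $D \ge 1-a_i$ for all $i \le j$. For $i<j$, $s=s_i$ and $v=v_i$, the remark on (\ref{E:ends}) gives
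\[
 \frac{\gamma_{i+1} + \frac32 a_i v_i - \frac32 a_{i+1} v_{i+1}}{a_i} = \frac32 v + (1-s^2)\, w \Big( \frac12 - w \Big) \ge \frac{s(1-s)^2}{2(1+s)} \ge \frac{21}{4} s^2.
\]
Summing over $i$, we get
\begin{equation}\label{E:prefix}
 \gamma_1 + \dots + \gamma_j \ge \tfrac{21}{4} D + \tfrac32 x v_j \ge 4D + \tfrac54(1-x) + \tfrac32 x v_j.
\end{equation}
Together with (\ref{E:gain}), this shows that
\begin{equation}\label{E:sigma}
 \sigma \ge 4D + \tfrac32 x v_j + S_j.
\end{equation}
By (\ref{E:S}) we have $4D \le \sigma < 0.09$, and (1) follows. If $j \ge n-5$, then (\ref{E:kz}) would give $a \ge x/3 > e^{-1.2}$. Hence $j \le n-6$.

From now on $s=s_j$ and $v=v_j$. Since $D \ge 1-x$ and $\sigma<4$, any inequality $\sigma \ge 4D + x\theta$ implies $\sigma \ge \theta$. Thus (\ref{E:sigma}) and part (1) of Lemma~(\ref{L:S}) give
\[
 \sigma \ge \tfrac32 v + K(s,v) \ge \min \big( K(s,0), \ \tfrac32 s - \tfrac54 s^2 \big) = K(s,0).
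\]
As $K(s,0) > 0.09$ on $[\frac3{40}, \frac25]$, we must have $s>\frac25$. Part (2) of the same lemma now gives
\[
 \sigma \ge (\tfrac14 - s^2)(1-3v) + v \ge \tfrac14 - s^2,
\]
which is (2).

Let $k \ge j+2$. By Lemma~(\ref{L:cut}), we have $G(L) \ge G(L_{[1,j+1]}) + G(L_{[k,n]})$. We estimate the first term by (\ref{E:gain}) and (\ref{E:prefix}), and the second by Corollary~(\ref{C:drop}). As above, it follows that
\[
 \sigma \ge \tfrac32 v + (1-s^2)\,w(2-w) - \tfrac54 + \tfrac54\, a_k/x.
\]
The sum of the first two terms is smallest at $v=0$, where it equals $\frac{2s}{1+s} - s^2$. Furthermore
\[
 \frac{2s}{1+s} - s^2 + 0.06 \Big( \frac14 - s^2 \Big) \ge \frac{5}{12},
\]
because the left hand side is concave and the inequality holds at $s=\frac25$ and at $s=\frac12$. Hence $\frac54\, a_k/x \le \frac56 + 1.06\,\sigma$, and this gives (3). \qed

\bigskip
\noindent
{\it Proof of Proposition~(\ref{P:extra}).}
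We may assume that $\sigma<0.09$. Let $j$ and $x$ be as in Lemma~(\ref{L:start}), and put
\[
 \alpha_k = \frac{a_{j+k}}{x}, \quad \Delta = \alpha_1 \cdots \alpha_5, \quad \varepsilon = -\log(16\Delta), \quad d = \log \frac{4\alpha_1}{3}, \quad y = \log \frac{3 r_{j+2}}{2x}.
\]
We have $\frac34 \le \alpha_1 < 0.84$, and $\alpha_k < \frac34$ for $k \ge 2$. Consequently $r_j \le x$ and $r_{j+1} = a_{j+1}$, and $r_{j+2}, \dots, r_n$ is the decreasing rearrangement of $a_{j+2}, \dots, a_n$. The lemma and (\ref{E:kz}) give
\[
 0 \le d \le \tfrac43 \sigma < 0.12, \qquad 0 \le y \le 1.275\, \sigma, \qquad e_{j+1} \ge y.
\]
Let $\kappa = \frac12 \log \frac{27}{16} = 0.26162\ldots$ Since $r_{j+2} \cdots r_{j+5} \ge a_{j+2} \cdots a_{j+5}$, we have
\begin{equation}\label{E:lag}
 2y + 2e_{j+2} + e_{j+3} + e_{j+4} = 6H + \log \frac{r_{j+2} \cdots r_{j+5}}{x^2 r_{j+1}^2} \ge 2\kappa - \varepsilon - 3d.
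\end{equation}
The numbers $r_{j+1}, \dots, r_{j+4}$ lie between $\frac49 x > 0.43$ and $0.84$. From $\ell \ge 1.2$ we get $\tau < 0.5824$, and hence
\begin{equation}\label{E:g}
 g(0.43) > 0.078, \qquad g(0.84) > 0.058.
\end{equation}

\medskip
\noindent
{\it The case $\varepsilon>0$.}
We cut $L$ into the blocks $L_{[1,j-1]}$, $L_{[j,j+5]}$ and $L_{[j+6,n]}$, the first being absent if $j=1$. Lemma~(\ref{L:six}) applies to the middle block and Corollary~(\ref{C:drop}) to the other two. Using part (1) of Lemma~(\ref{L:start}), we obtain $\sigma \ge xW - 0.0071$, where
\[
 W = \alpha_1 + \dots + \alpha_5 + \frac54 \alpha_6 + \frac{1}{16\Delta} - \frac{17}{4}.
\]
By (\ref{E:kz}), we have $\frac54 \alpha_6 \ge \frac5{12}\alpha_4 + \frac{15}{32}\alpha_5$. The inequality between the arithmetic and geometric means gives
\[
 \alpha_2 + \alpha_3 + \frac{17}{12}\alpha_4 + \frac{47}{32}\alpha_5 \ge 4 \Big( \frac{799}{4608} \Big)^{1/4} e^{-(\varepsilon+d)/4} \ge 2.58 \Big( 1 - \frac{\varepsilon+d}{4} \Big).
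\]
Moreover $\alpha_1 \ge \frac34(1+d)$ and $\frac{1}{16\Delta} \ge 1+\varepsilon$. Therefore $W \ge 0.08 + 0.105\,d + 0.355\,\varepsilon$, and
\[
 \sigma \ge 0.071 + 0.1\, d + 0.3\, \varepsilon.
\]
On the other hand $0.058/(2H) > 0.07$, so (\ref{E:lag}), (\ref{E:g}) and the concavity of $g$ show that
\[
 C \ge 0.07\, (2\kappa - \varepsilon - 3d).
\]
Adding the two estimates, we get $\sigma + C \ge 0.107 - 0.11\, d > 0.09$.

\medskip
\noindent
{\it The case $\varepsilon \le 0$.}
Let $\tau' = \max(\tau, 0.475)$ and $\tilde g(t) = 1 - t + \tau' \log t$. Then $\tilde g \le g$ on $(0,1]$, and $\tilde g$ decreases on $[0.6,1]$. Put
\[
 g_0 = \tilde g(\tfrac23), \qquad g_1 = \tilde g(\tfrac34+\sigma), \qquad g_2 = \tilde g(\tfrac23 + 0.85\,\sigma),
\]
so that $0 < g_1 \le g_2 \le g_0 < 0.141$. As $r_{j+2} \ge \frac23 x > 0.6$, Lemma~(\ref{L:start}) gives $g(r_{j+1}) \ge g_1$ and $g(r_{j+2}) \ge g_2$. By concavity and (\ref{E:g}), both $g(r_{j+3})$ and $g(r_{j+4})$ are at least $\min(g_2, 0.078) \ge g_2/2$. Hence (\ref{E:lag}) yields
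\begin{equation}\label{E:C}
 HC \ge g_1 y + g_2 \big( \kappa - \tfrac32 d - y \big) \ge \kappa g_2 - 0.282\,\sigma - 1.275\,(g_2-g_1)\,\sigma.
\end{equation}
For $0 < t \le t'$, the convexity of $1/t$ and the inequality $2\tau' \ge 0.95$ imply
\[
 \tilde g(t) - \tilde g(t') \le (t'-t) \Big( 1 - \frac{0.95}{t+t'} \Big).
\]
Since $\sigma<0.09$, this gives $g_0 - g_2 \le 0.28\,\sigma$ and $g_2 - g_1 \le 0.039$. Now
\[
 0.28\,\kappa + 0.282 + 1.275 \cdot 0.039 < 0.405 < H,
\]
so (\ref{E:C}) shows that $HC \ge \kappa g_0 - H\sigma$. Consequently,
\[
 \sigma + C \ge \kappa \Big( \frac{1}{3H} - \tau' \Big) \ge 0.215 - 0.262\, \tau'.
\]
The right hand side exceeds $0.09$ when $\tau'=0.475$, and the proposition follows. \qed

\section{Covering radii -- proof of the main results}

It remains to check an inequality in one variable. We regard $a$, $\tau$, $m$ and $I$ as functions of $\ell \ge 0$, and we set
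\[
 \Psi(\ell) = 1.216\,(1-a) + \frac{2I}{H} - 12 m, \qquad \Psi_1(\ell) = \Psi(\ell) + 0.215 - 0.262\,\tau.
\]

\begin{lemma}\label{L:psi}
For $0 < \ell \le 1.2$ we have $\Psi(\ell)>0$. For $\ell \ge 1.2$ we have $\Psi(\ell) > -0.09$ and $\Psi_1(\ell)>0$.
\end{lemma}

\noindent
{\it Proof.}
Let $p = \log \tau$. The product expansion of $\sinh$ gives
\[
 p = -\frac{\ell}{2} + \sum_{k \ge 1} \log \Big( 1 + \frac{\ell^2}{4\pi^2k^2} \Big),
\]
so that $p'' \le \sum_k (2\pi^2k^2)^{-1} = \frac1{12}$. Also $p'' = \ell^{-2} - (2\sinh(\ell/2))^{-2} \ge 0$, so $p$ and $\tau$ are convex. On $[0,2.2]$ we have $-1 < p \le 0$, and therefore
\[
 \Psi'' = e^{-\ell} \Big( \frac{\ell}{H} - 1.216 \Big) - 12 \tau \big( (1+p)\,p'^2 + p\, p'' \big) \le 0.56 + \tau |p| < 1.
\]
Then $\Psi_1''<1$ as well. On a subinterval $[\ell_1,\ell_2]$ of $[0,2.2]$, each of the two functions thus lies at most $\frac12(\ell-\ell_1)(\ell_2-\ell) \le \frac18(\ell_2-\ell_1)^2$ below its chord. Direct evaluation gives the following lower bounds.
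\[
\begin{array}{c|c|c}
 \ell & \Psi(\ell) \ge & \Psi_1(\ell) \ge \\ \hline
 0.6 & \phantom{-}0.2100 & \\
 1.0 & \phantom{-}0.0880 & \\
 1.2 & \phantom{-}0.0200 & 0.082 \\
 1.4 & -0.0370 & 0.037 \\
 1.6 & -0.0750 & 0.009 \\
 1.7 & -0.0850 & 0.004 \\
 1.8 & -0.0885 & 0.005 \\
 1.9 & -0.0860 & \\
 2.0 & -0.0760 & \\
 2.2 & -0.0350 &
\end{array}
\]
Since $\Psi(0)=0$, we get $\Psi(\ell) \ge 0.35\,\ell - 0.3\,\ell > 0$ on $(0,0.6]$. On intervals of length $0.4$, $0.2$ and $0.1$, the distance below the chord is at most $0.02$, $0.005$ and $0.00125$ respectively. Hence $\Psi>0$ on $[0.6,1.2]$, $\Psi>-0.09$ on $[1.2,2.2]$, and $\Psi_1>0$ on $[1.2,1.8]$.

Next,
\[
 \Psi' = 1.216\, a + (1 - a - a\ell) \Big( \frac1H - \frac{12|p|}{\ell^2} \Big).
\]
The function $|p|$ is concave and vanishes at $0$, so $12|p|/\ell^2$ decreases. Its value at $2.2$ is less than $2.25 < 1/H$. Thus $\Psi$ increases for $\ell \ge 2.2$, and $\Psi>-0.09$ there too. Finally, for $\ell \ge 1.8$ we have $\tau<0.475$, and so $\Psi_1 > \Psi + 0.09 > 0$. \qed

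\bigskip
\noindent
{\it Proof of Theorem~(\ref{T:layers}).}
The first inequality is Proposition~(\ref{P:layers}). The second says that $S_1 \ge 0$, which is the case $i=1$ of (\ref{E:S}). \qed

\bigskip
\noindent
{\it Proof of Theorem~(\ref{T:main}).}
Let $a = \min a_i$, and assume first that $a<1$. Choose $q$ with $a_q=a$. The results of \S 6 apply to $L_{[1,q]}$. We have $G(L) \ge G(L_{[1,q]})$, and $g(a_i) \ge 0$ for all $i$. Hence Lemma~(\ref{L:trap}), Proposition~(\ref{P:extra}) and Lemma~(\ref{L:psi}) give
\[
 G(L) + \sum_{i=1}^n g(a_i) > 12 m.
\]
By the definitions of $G$ and $g$, we have
\begin{equation}\label{E:final}
 G(L) + \sum_{i=1}^n g(a_i) - N g\big( (\det L)^{1/N} \big) = n - N + N(\det L)^{1/N} - R(L).
\end{equation}
Since $g \le m$ and $N \le 12$, the left hand side is positive. This proves the theorem, with strict inequality, when $a<1$.

If $a=1$, then $\det L=1$ and $R(L) \le n$ by Lemma~(\ref{L:cut}). Suppose that $R(L)=n$ and $n>1$. Then $R(L_{[1,n-1]}) = n-1$, so by induction $L_{[1,n-1]}$ may be identified with $\bz^{n-1}$. Apply (\ref{E:two}) with $i=n-1$ at a point where $f_n=n$. It forces $y=\frac12$ and $f_{n-1}(z) = f_{n-1}(z-c) = n-1$. Thus all coordinates of $z$ and of $z-c$ lie in $\frac12+\bz$, and $c \in \bz^{n-1}$. Hence $L$ is isometric to $\bz^n$. \qed

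\section{Lattices of higher rank}

We do not decide Woods's conjecture for $13 \le n \le 23$. In these dimensions, Theorem~(\ref{T:main}) gives the weaker bound
\[
 R(L) \le n - 12 + 12\, (\det L)^{1/12}
\]
for every normalized lattice. The conjectured bound itself holds when the coefficients do not vary too much.

\begin{proposition}
Let $L$ be normalized of rank $n \le 23$, and suppose that $a_i \ge \frac23$ for all $i$. Then $R(L) \le n (\det L)^{1/n}$.
\end{proposition}

\noindent
{\it Proof.}
We may assume that $a = \min a_i < 1$. The function $p$ is convex and decreasing, with $p(0)=0$ and $p'(0)=-\frac12$. Hence $m' = \tau p p' \le \frac14(1-a)$, and $m \le \frac14(\ell-1+a)$. By Lemma~(\ref{L:cut}) and Corollary~(\ref{C:drop}),
\[
 G(L) - nm \ge \tfrac54(1-a) - \tfrac{23}{4}(\ell-1+a).
\]
The right hand side is concave in $\ell$, zero at $\ell=0$ and positive at $\ell=\log\frac32$. The result now follows from (\ref{E:final}) with $N=n$. \qed

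\bigskip
By~\cite{chen-xu}, the number $12$ in Theorem~(\ref{T:main}) cannot be replaced by $24$. This can be seen on an orthogonal sum of the kind introduced in~\cite{rsw}.

\begin{example}
Scale the root lattice $D_{14}$ so that its roots have length $1$. It then has determinant $2^{-12}$ and $R=7$, cf.~\cite{conway}, Chapter 4. Its orthogonal sum $L$ with $\bz^{10}$ is well--rounded, and
\[
 R(L) = 17 > 12\sqrt2 = 24\, (\det L)^{1/24}.
\]
\end{example}

The least dimension in which Woods's conjecture fails therefore lies between $13$ and $24$.

\end{document}
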